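\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\begin{center}
{\Large A Short Proof of the Degree Sum Theorem for\\[1mm]
Vertex-Disjoint Chorded Cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\sigma_t(G)$ denote the least degree sum of an independent set of $t$ vertices
in a graph $G$. Elliott, Gould and Hirohata showed that if
$|G|\geq (10t-1)(k-1)+12t+13$ and $\sigma_t(G)\geq 3kt-t+1$, then $G$ has $k$
vertex-disjoint chorded cycles. In this paper, we give a short, self-contained proof
that treats all $k\geq 1$ and $t\geq 1$ at once. The proof needs only that every
independent set of $t$ vertices contains a vertex of degree at least $3k$.
Its main tool is a depth-first search tree in a graph without chorded cycles.
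\end{abstract}

\section{Introduction}

Degree conditions that force many vertex-disjoint cycles form a classical topic in
graph theory. The first such result is due to Corr\'adi and Hajnal~\cite{CH}:
a graph with at least $3k$ vertices and minimum degree at least $2k$ has $k$
vertex-disjoint cycles. For $t\geq 1$, write $\sigma_t(G)$ for the least degree sum
of an independent set of $t$ vertices of $G$, with $\sigma_t(G)=\infty$ if there is
no such set. After several results for small $t$, Ma and Yan~\cite{MY} showed that in
large graphs the minimum degree condition can be relaxed to $\sigma_t(G)\geq 2kt-t+1$.

A \emph{chord} of a cycle $C$ is an edge outside $C$ with both ends on $C$, and a cycle
that has a chord is \emph{chorded}. The analogue of the Corr\'adi--Hajnal theorem for
chorded cycles was found in 2008.

\begin{theorem}[\rm Finkel \cite{F}]
\label{finkel}
For $k\geq 1$, every graph with at least $4k$ vertices and minimum degree at least $3k$
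has $k$ vertex-disjoint chorded cycles.
\end{theorem}

Theorem~\ref{finkel} was extended to $\sigma_2$ by Chiba, Fujita, Gao and
Li~\cite{CFGL}, and to $\sigma_3$ and $\sigma_4$ by Gould, Hirohata and Keller
Rorabaugh~\cite{GHK3,GHK4}. Gould and Hirohata~\cite{GH} recently gave a Fan-type
version. For general $t$, the following is known.

\begin{theorem}[\rm Elliott, Gould, Hirohata \cite{EGH}]
\label{egh}
Let $k,t\geq 1$. Every graph $G$ with $|G|\geq (10t-1)(k-1)+12t+13$ and
$\sigma_t(G)\geq 3kt-t+1$ has $k$ vertex-disjoint chorded cycles, and the bound on
$\sigma_t(G)$ cannot be lowered.
\end{theorem}

If $t$ degrees sum to more than $(3k-1)t$, then one of them is at least $3k$.
Hence Theorem~\ref{egh} follows from the next result, proved in Section~4, and the
remark after it.

\begin{theorem}
\label{main}
Let $k,t\geq 1$, and let $G$ be a graph of order $n\geq (10t-1)(k-1)+12t+3$.
If every independent set of $t$ vertices contains a vertex of degree at least $3k$,
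then $G$ has $k$ vertex-disjoint chorded cycles.
\end{theorem}

\noindent
{\it Remark.}
The example $K_{3k-1,n-3k+1}$ used in \cite{EGH} shows that both degree conditions are
sharp. For $n$ as above, it has minimum degree $3k-1$ and $\sigma_t=3kt-t$.
A chorded cycle in a bipartite graph has at least three vertices on each side, so this
graph has at most $k-1$ vertex-disjoint chorded cycles.

\medskip

We keep the outline of \cite{EGH}: take disjoint chorded cycles of least total order,
look for vertices of small degree in the remaining graph $H$, and count degrees on a
longest cycle. Three changes make the proof short.
\begin{itemize}
\item The vertices of small degree are found by one count in a depth-first search tree.
This replaces the ear and block decompositions and the six propositions of
\cite[Section 2]{EGH}. (A related count by Choi et al.~\cite[Lemma 11]{CGHMW} starts from
a theorem on minimally $2$-connected graphs, which we do not need.)
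\item We choose $H$ with as many edges as possible. One exchange of two vertices then
replaces the case analysis of degree sequences and components.
This tie-break is one of those used for ordinary cycles by Kierstead, Kostochka and
Yeager~\cite{KKY}. The pigeonhole step that finds the exchange is used by Molla, Santana
and Yeager~\cite{MSY} for four vertices on a path.
\item On the longest cycle we sum over the vertices of degree at least $3k$, so there is
no need to divide the cycle into independent sets of size $t$.
\end{itemize}
The proof in \cite{EGH} also quotes three lemmas from \cite{GHK3}, and for $t\leq 4$ it
quotes the main theorems of \cite{F,CFGL,GHK3,GHK4}, which have smaller order bounds.
We rely on none of these. Besides depth-first search and greedy coloring, we use only the
fact that every sequence of five numbers has a weakly monotone subsequence of length
three~\cite{ES}.

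\medskip

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. A graph is
\emph{non-chorded} if it has no chorded cycle. We often identify a subgraph with its
vertex set. We write $\langle S\rangle$ for the subgraph induced by $S$, $\deg_S(x)$ for
the number of neighbors of $x$ in $S$, and $E(S,S')$ for the set of edges between disjoint
sets $S$ and $S'$. Each cycle $C$ has a fixed orientation, $x^+$ is the successor of $x$,
$C[x,y]$ is the path from $x$ to $y$ along $C$, and $C(x,y)$ is this path without its ends.
In a tree $T$, the path from $x$ to $y$ is $T[x,y]$. A path may be a single vertex.

\section{Non-Chorded Graphs}

In this section we show that a large non-chorded graph has many independent vertices of
degree at most $2$. We begin with two known facts about paths; a stronger form of the second
appears in \cite{GHK3}.

\begin{lem}
\label{paths}
Let $P$ be a path in a non-chorded graph.

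\smallskip\noindent
$(i)$ A vertex outside $P$ has at most two neighbors on $P$.

\smallskip\noindent
$(ii)$ If $Q$ is a path disjoint from $P$, then $|E(P,Q)|\leq 4$.
\end{lem}

\begin{proof}
If $x$ has neighbors $p_1,p_2,p_3$ in this order on $P$, then $x,P[p_1,p_3],x$ is a cycle
with chord $xp_2$. This gives $(i)$. For $(ii)$, suppose there are five edges between $P$
and $Q$, and list them in the order of their ends on $P$, breaking ties arbitrarily.
The list has a subsequence $p_1q_1,p_2q_2,p_3q_3$ whose ends $q_1,q_2,q_3$ are weakly
monotone along $Q$. Then $P[p_1,p_3],Q[q_3,q_1],p_1$ is a cycle with chord $p_2q_2$.
\end{proof}

The next lemma takes the place of \cite[Lemma 2]{EGH}.

\begin{lem}
\label{indep}
Let $t\geq 1$, let $H$ be a non-chorded graph with $|H|\geq 12t+3$, and let $W$ be a set of
at most three vertices of $H$. Then $H-W$ contains $t$ independent vertices, each of degree
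at most $2$ in $H$.
\end{lem}

\begin{proof}
Suppose not. Adding an edge between two components, or enlarging $W$ to three vertices,
gives another counterexample. So we may assume that $H$ is connected and $|W|=3$.
The vertices outside $W$ of degree at most $2$ induce a forest, since a cycle of such
vertices would be all of $H$. A forest is bipartite, so there are at most $2(t-1)$ of them.
Including $W$, at most $2t+1$ vertices have degree at most $2$. For a contradiction, it now
suffices to show that at most $10t+1$ vertices have degree at least $3$.

Let $T$ be a depth-first search tree of $H$ with its root in $W$, and write $u\prec v$ if
$u$ is a proper ancestor of $v$. Every edge of $H$ joins a vertex to one of its ancestors.
Call $y$ a \emph{jumper} if it has a neighbor $f(y)\prec y$ other than its parent.
The proper ancestors of $y$ form a path, so $f(y)$ is unique by Lemma~\ref{paths}\,$(i)$.
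Note that no child of the root is a jumper.

\begin{claim}
\label{three}
If $x$ is the parent of $y$ and $y$ is the parent of $z$, then $x,y,z$ are not all jumpers.
\end{claim}

\begin{proof}
Suppose they are. If $f(y)\preceq f(x)$, then $xf(x)$ is a chord of the cycle
$T[f(y),y],f(y)$. Hence $f(x)\prec f(y)$, and likewise $f(y)\prec f(z)$.
Since $f(z)\preceq x$,
\[
T[f(x),f(y)],\ y,\ z,\ T[f(z),x],\ f(x)
\]
is a cycle with chord $xy$, a contradiction.
\end{proof}

\begin{claim}
\label{only}
If a jumper $y$ is the only child of $x$, then $x$ is a jumper or has degree $2$.
\end{claim}

\begin{proof}
Otherwise $x$ has a neighbor $z$ besides its parent and $y$, and $y\prec z$.
Then $T[f(y),x],T[z,y],f(y)$ is a cycle with chord $xy$, a contradiction.
\end{proof}

Let $L$ be the set of vertices with no child, $J$ the set of jumpers outside $L$, and $D$
the set of vertices of degree $2$ with a child in $J$. Vertices of $L$ have degree at most
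$2$, and vertices of $J$ have degree at least $3$. The only descendant adjacent to a vertex
of $D$ is its child in $J$. Hence $L\cup D$ is an independent set of vertices of degree at
most $2$. It misses the root, so it has at most two vertices in $W$, and
\[
|L|+|D|\leq (t-1)+2=t+1.
\]

Call a vertex with at least two children a \emph{fork}. If there are $b$ forks, then they
have $b+|L|-1$ children in total, so $b\leq |L|-1\leq t$. Let $A$ be the set of children of
forks and of vertices of $D$. Then $|A|\leq 2|L|-2+|D|\leq 2t$.
By Claim~\ref{only}, each $y\in J\setminus A$ is the only child of some $x\in J$.
Moreover $x\in A$, since otherwise the parent of $x$ would also be in $J$, contrary to
Claim~\ref{three}. Therefore $|J|\leq 2|A|\leq 4t$, and there are at most
$|J|+|L|\leq 5t+1$ jumpers.

A vertex of degree at least $3$ is a fork or is incident with an edge outside $T$.
In the second case it lies in $J$ or equals $f(y)$ for a jumper $y$. So there are at most
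$t+4t+(5t+1)=10t+1$ such vertices, as required.
\end{proof}

\section{Lemmas on Minimal Sets}

A set $\mathscr{C}$ of $r$ disjoint chorded cycles in a graph $G$ is \emph{minimal} if no
$r$ disjoint chorded cycles cover fewer vertices. Throughout this section, $\mathscr{C}$ is
a minimal set and $C\in\mathscr{C}$. Lemmas~\ref{vertex} and~\ref{chords} are weak forms of
known facts~\cite{GHK3,MSY}, and Lemma~\ref{two} adapts an exchange from
\cite[Section 4]{EGH}. We prove all three.

\begin{lem}
\label{vertex}
Let $x$ be a vertex on no cycle of $\mathscr{C}$. If $\deg_C(x)\geq 3$, then $|C|\leq 6$,
and if $\deg_C(x)\geq 4$, then $|C|=4$.
\end{lem}

\begin{proof}
Let $v_1,\ldots,v_d$ be the neighbors of $x$ in order on $C$, where $d\geq 3$ and indices
are taken modulo $d$. The $d$ paths $C[v_i,v_{i+2}]$ cover each edge of $C$ twice, so the
shortest forms with $x$ a chorded cycle of order at most $2|C|/d+2$.
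By minimality $|C|\leq 2|C|/d+2$, that is, $(d-2)(|C|-2)\leq 4$.
\end{proof}

\begin{lem}
\label{chords}
The cycle $C$ has at most five chords, and no two of them share an end.
\end{lem}

\begin{proof}
By minimality, every proper subset of $V(C)$ induces a non-chorded graph. Let $ab$ be any
chord. The cycles $C[a,b],a$ and $C[b,a],b$ then have no chords, so every other chord of $C$
joins $C(a,b)$ to $C(b,a)$. By Lemma~\ref{paths}\,$(ii)$, applied to
$\langle V(C)\setminus\{a,b\}\rangle$, there are at most four such edges.
\end{proof}

\begin{lem}
\label{two}
Let $C'$ be another cycle of $\mathscr{C}$. If some vertex $v$ of $C$ has
$\deg_{C'}(v)\geq 4$, then $|E(C,C')|\leq |C'|+20$.
\end{lem}

\begin{proof}
Let $v_1,v_2,v_3,v_4$ be neighbors of $v$ in order on $C'$. Partition $C$ into $v$, $v^+$
and the path $P=C(v^+,v)$, and partition $C'$ into the four paths
\[
v_1,\qquad C'(v_1,v_3),\qquad v_3,\qquad C'(v_3,v_1).
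\]
Let $Q$ be any of these four. The rest of $C'$ is a path containing three neighbors of $v$,
so together with $v$ it contains a chorded cycle. Hence $\langle P\cup Q\rangle$ and
$\langle \{v^+\}\cup Q\rangle$ are non-chorded, since otherwise $C$ and $C'$ could be
replaced by two disjoint chorded cycles on fewer vertices. Applying Lemma~\ref{paths} for
each $Q$ gives $|E(P,C')|\leq 2+4+2+4=12$ and $\deg_{C'}(v^+)\leq 8$.
Finally, $\deg_{C'}(v)\leq |C'|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Call a vertex \emph{high} if its degree in $G$ is at least $3k$, and \emph{low} otherwise.
By hypothesis, no $t$ low vertices are independent. Let $r$ be the largest number of
disjoint chorded cycles in $G$, and suppose that $r\leq k-1$. Choose a set $\mathscr{C}$ of
$r$ such cycles, with $H$ the subgraph induced by the remaining vertices, so that

\medskip
(A1) $\mathscr{C}$ is minimal, and

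\smallskip
(A2) subject to (A1), $H$ has as many edges as possible.

\medskip\noindent
By the choice of $r$, the graph $H$ is non-chorded. Let $W$ be the set of high vertices
$x\in V(H)$ with $\deg_H(x)\leq 2$.

\begin{claim}
\label{swap}
$|W|\leq 3$.
\end{claim}

\begin{proof}
Suppose $Y\subseteq W$ has four vertices. Then $Y$ sends at least $4(3k-2)>12r$ edges to
the cycles of $\mathscr{C}$, so $|E(Y,C)|\geq 13$ for some $C\in\mathscr{C}$.
Some $x\in Y$ has at least four neighbors on $C$, so $|C|=4$ by Lemma~\ref{vertex}.
In turn, some $w\in V(C)$ is adjacent to all of $Y$. Replace $w$ by $x$ on $C$.
Since $x$ is adjacent to all of $C$, the result is a chorded $4$-cycle, and (A1) still holds.
The graph $H$ loses at most two edges with $x$ and gains at least three with $w$,
contrary to (A2).
\end{proof}

Every vertex of $H-W$ with degree at most $2$ in $H$ is low. Thus Claim~\ref{swap} and
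Lemma~\ref{indep} give $|H|\leq 12t+2$. The cycles of $\mathscr{C}$ therefore cover more than
$(10t-1)(k-1)$ vertices. So $r\geq 1$, and a longest cycle $C\in\mathscr{C}$ has
$|C|\geq 10t$.

Let $X$ be the set of high vertices of $C$. By Lemma~\ref{chords}, $\langle C\rangle$ has
maximum degree at most $3$ and is therefore $4$-colorable. Each color class has at most
$t-1$ low vertices, so
\begin{equation}
\label{X}
|X|\geq |C|-4(t-1)\geq 6t+4.
\end{equation}
Every other cycle $C'\in\mathscr{C}$ satisfies $|E(X,C')|\leq 3|X|$. This is clear if each
vertex of $X$ has at most three neighbors on $C'$. Otherwise Lemma~\ref{two}, the bound
$|C|\geq 10t$ and (\ref{X}) give
\[
|E(X,C')|\leq |C|+20\leq 3|C|-12(t-1)\leq 3|X|.
\]

We now add up the degrees of the vertices of $X$. Edges of $\langle C\rangle$ contribute at
most $2|X|+10$, by Lemma~\ref{chords}. Edges to $H$ contribute at most $2|H|\leq 24t+4$, by
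Lemma~\ref{vertex}. There are at most $k-2$ other cycles, so
\[
3k|X|\leq (2|X|+10)+(24t+4)+3(k-2)|X|.
\]
Hence $4|X|\leq 24t+14$, which contradicts (\ref{X}) and proves the theorem.
\qed

\section{Conclusion}

The term $12t$ in Theorem~\ref{main} comes from Lemma~\ref{indep}. Conjecture~1 in the arXiv
version of \cite{EGH} proposes that a connected non-chorded graph of order $n$ always has
$n/6$ independent vertices of degree at most $2$. The following example shows that no
proportion above $1/8$ is possible, so the conjecture fails as stated there.

Take a tree with $m$ vertices of degree $3$, $m+2$ leaves and no other vertices. Replace each
vertex of degree $3$ by a copy of $K_{2,3}$, attaching its three tree edges to the three
vertices of degree $2$, one to each. Replace each leaf by a triangle, attaching its tree edge
to one vertex. The resulting graph is connected and has order $n=8m+6$. It is non-chorded,
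because each cycle lies in one of the triangles or copies of $K_{2,3}$. Its vertices of degree
at most $2$ form $m+2$ adjacent pairs, one in each triangle. So at most $m+2=(n+10)/8$ of them
are independent, which is less than $n/6$ for $m\geq 4$. Thus the best coefficient of $t$ in
Lemma~\ref{indep} lies between $8$ and $12$.

\end{document}
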